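# A short proof of Taniguchi's integrability conditions for deformed Calogero–Moser operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved that if a planar Schrödinger operator with inverse-square poles along lines has a non-trivial commuting operator, then two relations hold at each line. We give a one-page proof. The commuting operator shifts the spectral parameter of the angular Riccati equation, so the residue of the formal solution is periodic in that parameter and hence zero. Two coefficients of this residue give Taniguchi's relations, and the others give all the higher locus equations. As a consequence we obtain, for real arrangements in any dimension, the converse of an integrability theorem of Berest and Chalykh.

## 1. Introduction

Let $\mathcal H\subset\mathbb R^n$ be a finite set of non-zero, pairwise non-parallel vectors, and let

$$L=-\Delta+u,\qquad u(x)=\sum_{\alpha\in\mathcal H}\frac{C_\alpha}{\langle\alpha,x\rangle^2},\qquad C_\alpha\in\mathbb C\setminus\{0\}.$$

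Put $c_\alpha=C_\alpha/|\alpha|^2$. For $n=2$, put $\alpha^\perp=(-\alpha_2,\alpha_1)$. A principal symbol is *constant* if it does not depend on $x$, and *radial* if it is a polynomial in $|\xi|^2$.

The main theorem of [T2] (Theorem 1.2 there, proved as Theorems 4.2 and 5.2) is the following.

**Theorem 1 (Taniguchi).** *Let $n=2$. Suppose that $L$ commutes with a differential operator $P$ whose principal symbol is constant and not radial. Then for every $\alpha\in\mathcal H$,*

$$\sum_{\beta\ne\alpha}\frac{\langle\alpha,\beta\rangle}{\langle\alpha^\perp,\beta\rangle^3}\,C_\beta=0,
\qquad
(C_\alpha-2|\alpha|^2)\sum_{\beta\ne\alpha}\frac{\langle\alpha,\beta\rangle|\beta|^2}{\langle\alpha^\perp,\beta\rangle^5}\,C_\beta=0. \tag{1}$$

As in [T2, §2], we take $P$ to have rational coefficients and to be homogeneous of degree $-m$, where $m$ is its order. This loses no generality. If the coefficients are meromorphic near $0$, replace $P$ by its homogeneous component of degree $-m$. The Appendix shows that even smooth coefficients on an open set suffice.

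### Previous results

Taniguchi's proof is the only one I know of. It starts from the restrictions on the principal symbol obtained in [T1], solves for the next five terms of the symbol of $P$, and computes an obstruction to the sixth. The last step alone takes ten lemmas and twenty auxiliary sums.

The relations (1) begin a longer series. Let $s_\alpha$ be the reflection in the hyperplane $\langle\alpha,x\rangle=0$. Put $k_\alpha=k$ if $c_\alpha=k(k+1)$ for a positive integer $k$, and $k_\alpha=\infty$ otherwise. The *locus conditions* at $\alpha$ are

$$\sum_{\beta\neq\alpha}\frac{C_\beta\langle\alpha,\beta\rangle^{2j-1}}{\langle\beta,x\rangle^{2j+1}}=0\quad\text{on }\langle\alpha,x\rangle=0,\qquad 1\le j\le k_\alpha. \tag{2}$$

By Taylor's formula, they say that $u-u\circ s_\alpha$ vanishes to order greater than $2k_\alpha$ at generic points of the hyperplane, and vanishes identically if $k_\alpha=\infty$.

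For finite $k_\alpha$, Chalykh, Feigin and Veselov [CFV] showed that (2) is equivalent to the existence of a Baker–Akhiezer function. That hypothesis differs from the one in Theorem 1. Berest and Chalykh [BC] proved that (2) is *sufficient* for complete integrability with arbitrary couplings. They describe as open the question of exactly which $L$ are integrable.

### What is new

The main contribution is the proof of Theorem 1 in §2. It uses no outside result and computes no lower-order term of $P$. The same argument gives two stronger statements, which I have not found in the literature.

**Theorem 2.** *Under the hypothesis of Theorem 1, all the locus conditions (2) hold.*

**Theorem 3.** *Let $n\geq2$. Suppose that $L$ commutes with $n$ differential operators with rational coefficients whose principal symbols are constant and algebraically independent. Then (2) holds for every $\alpha\in\mathcal H$.*

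Together with [BC], Theorem 3 shows that (2) characterises complete integrability with such symbols (§4). In §5 we also recover Taniguchi's description of the integrable arrangements of at most four lines, without his polynomial elimination. His bound on the order of $P$ and his elliptic example are separate results, which we neither use nor reprove.

The tools are classical. The Riccati series below generates the KdV conserved densities [MGK], and the series $R$ in §3 is the diagonal resolvent of [GD]. Polar separation was applied to these operators in [BL, CFV]. The link between higher integrals and angular ladder operators is familiar in superintegrability; see for instance [MP].

## 2. Proof of Theorem 1

**Polar coordinates.** Fix $\alpha\in\mathcal H$ and write $x=r(\alpha^\perp\cos\theta+\alpha\sin\theta)/|\alpha|$. Define $\theta_\beta$ by

$$\langle\alpha,\beta\rangle=|\alpha||\beta|\cos\theta_\beta,\qquad \langle\alpha^\perp,\beta\rangle=|\alpha||\beta|\sin\theta_\beta .$$

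With $E=r\partial_r$ and $c=c_\alpha$, we have

$$L=-r^{-2}(\partial_\theta^2+E^2-v),\qquad
v=\sum_{\beta}\frac{c_\beta}{\sin^2(\theta+\theta_\beta)}=\frac c{\theta^2}+v_0+v_1\theta+v_2\theta^2+\cdots .$$

Let $K$ be the field of meromorphic germs at $\theta=0$. Then $P\in r^{-m}K[E,\partial_\theta]$, and division with remainder in $\partial_\theta$ gives

$$P=P_1L+r^{-m}\bigl(A(E)\,\partial_\theta+B(E)\bigr),\qquad A,B\in K[E].$$

If $A=B=0$, then $[P_1,L]L=0$. In that case $P_1\in r^{-(m-2)}K[E,\partial_\theta]$ commutes with $L$, has order $m-2$, and again has a constant non-radial symbol, so we replace $P$ by $P_1$. We may therefore assume that $(A,B)\neq(0,0)$. Note that $m>0$, since constants are radial.

**The Riccati series.** Write $'$ for $\partial_\theta$. The equation

$$\chi'+\chi^2=z^2+v$$

has the formal solution $\chi(z)=z+\sum_{l\ge1}\chi_l\,(2z)^{-l}\in K((z^{-1}))$, where

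$$\chi_1=v,\qquad \chi_{l+1}=-\chi_l'-\sum_{j=1}^{l-1}\chi_j\chi_{l-j}. \tag{3}$$

Let $\operatorname{Res}$ denote the residue at $\theta=0$, taken coefficientwise in $z$.

**Key Lemma.** $\operatorname{Res}\chi_l=0$ *for all $l$.*

*Proof.* For $h=\pm i$, consider the formal function $\Psi=r^{hz}\exp\int\chi\,d\theta$. Precisely, operators act on expressions $r^kf\Psi$, with $k\in\mathbb Z$ and $f\in K((z^{-1}))$, by the Leibniz rule together with $E\Psi=hz\Psi$ and $\partial_\theta\Psi=\chi\Psi$. Then

$$L\Psi=0,\qquad P\Psi=r^{-m}q\,\Psi,\qquad q=A(hz)\chi(z)+B(hz).$$

If $q$ vanished for both signs of $h$, we would have $A(iz)\chi(\pm z)+B(iz)=0$ for both signs, forcing $A=B=0$. So fix $h$ with $q\ne0$.

The function $P\Psi$ is killed by $L$ and has degree $hz-m=h(z+hm)$ in $r$. Hence its logarithmic $\theta$-derivative $\chi+q'/q$ solves the Riccati equation with $z+hm$ in place of $z$. So does $\chi(z+hm)$, re-expanded in powers of $z^{-1}$. Both series are $z+O(1)$, so their difference $\delta$ satisfies $\delta'+(2z+O(1))\delta=0$. The highest power of $z$ shows that $\delta=0$. Thus

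$$\chi(z+hm)-\chi(z)=q'/q. \tag{4}$$

Write $q=q_0z^d(1+w)$, with $q_0\in K\setminus\{0\}$ and $w\in z^{-1}K[[z^{-1}]]$. Then $q'/q=q_0'/q_0+(\log(1+w))'$. Derivatives have no residue, so $\operatorname{Res}(q'/q)$ does not depend on $z$.

Suppose that $\operatorname{Res}\chi(z)=\gamma z^{-l}+\cdots$ with $\gamma\ne0$ and $l\geq1$. Then the left side of (4) has residue $-lhm\gamma\,z^{-l-1}+\cdots$, which does depend on $z$. This is a contradiction. ∎

**Two residues.** By (3),

$$\chi_2=-v',\qquad \chi_3=v''-v^2,\qquad \chi_5=2v^3+(v')^2-(\chi_4+2vv')'.$$

Also $\operatorname{Res}v^2=2cv_1$, $\operatorname{Res}v^3=3c^2v_3+6cv_0v_1$ and $\operatorname{Res}(v')^2=-12cv_3$. Therefore

$$\operatorname{Res}\chi_3=-2cv_1,\qquad \operatorname{Res}\chi_5=6c(c-2)v_3+12cv_0v_1 .$$

Since $c\ne0$, the Key Lemma gives $v_1=0$ and $(c-2)v_3=0$.

Finally, put $S_k=\sum_{\beta\ne\alpha}c_\beta\cos\theta_\beta/\sin^k\theta_\beta$. Differentiating $\sin^{-2}$ gives $v_1=-2S_3$ and $v_3=\frac43S_3-4S_5$. So $S_3=0$ and $(c-2)S_5=0$. The two sums in (1) are $S_3/|\alpha|^2$ and $S_5/|\alpha|^4$, and Theorem 1 follows. ∎

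## 3. Proof of Theorem 2

We evaluate the remaining residues.

**Lemma.** *Let $j\geq 1$. If $v_l=0$ for all odd $l<2j-1$, then*

$$\operatorname{Res}\chi_{2j+1}=(-1)^j\binom{2j}{j}\,v_{2j-1}\prod_{l=0}^{j-1}\bigl(c-l(l+1)\bigr).$$

*Proof.* Give $c$ weight $0$ and $v_l$ weight $l+2$. By (3), the coefficient of $\theta^e$ in $\chi_l$ is a universal polynomial in $c,v_0,v_1,\dots$, homogeneous of weight $l+1+e$. So $\operatorname{Res}\chi_{2j+1}$ has odd weight $2j+1$, and each of its monomials contains some $v_l$ with $l$ odd and $l\le 2j-1$. Under the hypothesis it therefore equals $\gamma_j(c)\,v_{2j-1}$, for a universal polynomial $\gamma_j$.

To find $\gamma_j$, take $v=c\theta^{-2}+\varepsilon\theta^{2j-1}$. Let a dot denote $d/d\varepsilon$, and evaluate everything at $\varepsilon=0$. Then $\dot\chi'+2\chi\dot\chi=\theta^{2j-1}$. The equation $2\chi R=1+R'$ recursively determines a series

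$$R=\frac1{2z}\sum_{l\ge0}b_l\,(z\theta)^{-l},\qquad b_l\in\mathbb C,\quad b_0=1.$$

We have $(R\dot\chi)'=R\,\theta^{2j-1}-\dot\chi$. Taking residues gives $\gamma_j=4^jb_{2j}$.

Differentiate $R'=2\chi R-1$ twice and use the Riccati equation. The result is $R'''=4(z^2+v)R'+2v'R$. For $v=c\theta^{-2}$, this gives

$$b_{2l+2}=-\frac{2l+1}{2l+2}\,\bigl(c-l(l+1)\bigr)\,b_{2l},$$

and the formula follows. ∎

The product in the Lemma is non-zero for $j\le k_\alpha$. By the Key Lemma and induction, $v_{2j-1}=0$ for all $j\le k_\alpha$. Since $u-u\circ s_\alpha=r^{-2}(v(\theta)-v(-\theta))$, this is (2). ∎

## 4. Higher dimensions

**Proof of Theorem 3.** For a plane $\Pi$ spanned by two vectors of $\mathcal H$, let $u_\Pi$ be the part of $u$ coming from $\mathcal H\cap\Pi$. Then

$$u-u\circ s_\alpha=\sum_{\Pi\ni\alpha}(u_\Pi-u_\Pi\circ s_\alpha).$$

By Theorem 2, it suffices to show that each planar operator $L_\Pi=-\Delta_\Pi+u_\Pi$ commutes with an operator whose symbol is constant and non-radial. We use a variant of the rank-two reduction in [T2, §2].

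In this proof, primes denote components in $\Pi\oplus\Pi^\perp$. The ring $\mathbb C[|\xi'|^2,\xi'']$ has transcendence degree $n-1$. So one of the given operators, say $P$ of order $m$, has its symbol $p$ outside this ring.

Substitute $x=y+\varepsilon X$, with $y\in\Pi^\perp$ generic, and expand in $\varepsilon$:

$$L=\varepsilon^{-2}(L_0+O(\varepsilon)),\qquad P=\varepsilon^{-M}(P_0+O(\varepsilon)),\qquad P_0\ne0,\quad M\ge m.$$

Here $L_0=L_\Pi-\Delta_{\Pi^\perp}$. The operator $P_0$ commutes with $L_0$, has rational coefficients, and is homogeneous of degree $-M$. Its coefficients depend only on $X'$. Indeed, for a polynomial $g$ and generic $y$, the leading term of $g(y+\varepsilon X)$ is the part of $g$ of lowest degree in $x'$, evaluated at $(\varepsilon X',y)$.

We claim that $M=m$. The principal symbol $F$ of $P_0$ satisfies $\langle\xi,\partial_X\rangle F=0$. If $M>m$, then $F$ has negative degree in $X$, so it has a pole along some irreducible complex hypersurface $g(X)=0$. But $\langle\xi,\partial_X\rangle$ raises the order of this pole, because $g$ does not divide $\langle\xi,\nabla g\rangle$. This contradiction proves the claim, and so $F=p$.

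Write $P_0=\sum_\mu P^{(\mu)}\partial_{X''}^\mu$ and $p=\sum_\mu p_\mu(\xi')(\xi'')^\mu$. Each $P^{(\mu)}$ is an operator on $\Pi$ that commutes with $L_\Pi$. Some $p_\mu$ is not radial, and it is the principal symbol of $P^{(\mu)}$. ∎

For the converse we quote the main theorem of Berest and Chalykh [BC, §3], in our notation.

> Let $W$ be a finite reflection group, possibly trivial, whose mirrors are among the hyperplanes of $\mathcal H$. Suppose that $W$ preserves these hyperplanes and the numbers $c_\alpha$, and that at every hyperplane which is not a mirror, $k_\alpha$ is finite and (2) holds. Then $L$ lies in a commutative algebra of operators $L_q$ with rational coefficients, indexed by a graded algebra of polynomials $q$ of Krull dimension $n$.

For homogeneous $q$, their operator $L_q$ has principal symbol $q$, since it is intertwined with a Calogero–Moser integral having that symbol.

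**Corollary 4.** *The operator $L$ commutes with $n$ pairwise commuting operators with rational coefficients and algebraically independent constant principal symbols if and only if (2) holds for all $\alpha\in\mathcal H$.*

*Proof.* Necessity is Theorem 3. Conversely, assume (2). If $k_\alpha=\infty$, then $s_\alpha$ preserves $u$, and hence preserves the hyperplanes and the numbers $c_\beta$. So the vectors $\pm\alpha/|\alpha|$ with $k_\alpha=\infty$ form the root system of a finite reflection group $W$, and the quoted theorem applies. ∎

The corollary reduces integrability to the algebraic equations (2). It does not classify their solutions.

## 5. At most four lines

**Corollary 5** ([T2, Theorem 1.3]). *Assume the hypothesis of Theorem 1, and let $N=\#\mathcal H$ be $2$, $3$ or $4$. Up to $O(2)$ and rescaling of the vectors, $\mathcal H$ is respectively*

$$\{e_1,e_2\},\qquad\{e_1,\ \pm ae_1+e_2\},\qquad\{e_1,\ e_2,\ \pm ae_1+e_2\}\qquad(a\ne0).$$

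*If $N=3$ and $a^2\ne1/3$, then $c_{\pm ae_1+e_2}=2$ and $c_{e_1}=(1-a^4)/(4a^4)$. This is the deformed $A_2$ model of [CFV].*

*Proof.* A reflection fixes exactly two lines through $0$, and they are perpendicular. So the three normal forms follow once we know that some $s_\alpha$ preserves the arrangement.

The numbers $t_\beta=\cot\theta_\beta$ are distinct, and (2) reads

$$\sum_{\beta\ne\alpha}c_\beta(1+t_\beta^2)\,t_\beta^{2j-1}=0,\qquad1\le j\le k_\alpha. \tag{5}$$

Suppose that some $k_\alpha\ge N-1$. Then (5) is a Vandermonde system in the distinct non-zero values of $t_\beta^2$. It forces the non-zero $t_\beta$ to occur in pairs $\pm t$, so $s_\alpha$ preserves the arrangement. (This argument is from [CFV].)

Otherwise all $k_\alpha\le N-2$, so all $c_\alpha$ are positive. We use Muller's convexity argument [M]. Let $\phi_1<\dots<\phi_N<\phi_1+\pi$ be the angles of the lines. The equations with $j=1$ say that $\phi$ is a critical point of $\sum_{i<l}c_ic_l\sin^{-2}(\phi_l-\phi_i)$. This function is strictly convex modulo rotation. So the cyclic sequence of the $k_\alpha$ determines the arrangement up to rotation, and the arrangement inherits the symmetries of that sequence. Every possible sequence except $(2,2,1,1)$ has a reflection symmetry fixing an entry.

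It remains to exclude $(2,2,1,1)$. By its symmetry, the other three lines make angles $\varphi<\varphi+\psi<\pi-\psi$ with the first, where $\varphi,\psi>0$. Put $x=\cot\varphi$, $y=\cot(\varphi+\psi)$ and $w=\cot\psi$, so that $|y|<w$. With $f(t)=t+t^3$ and $g(t)=t^2f(t)$, equations (5) become

$$3f(x)+f(y)=f(w),\qquad 3g(x)+g(y)=g(w).$$

The first gives $0<x<w$. If $y\ge0$, then $3g(x)+g(y)<w^2f(w)=g(w)$, a contradiction.

If $y<0$, write $g=G\circ f$ on $[0,\infty)$. Then $G(0)=0$, and $G$ is strictly convex because $g'/f'=(3t^2+5t^4)/(1+3t^2)$ is strictly increasing. With $S=f(w)+f(-y)=3f(x)$, we get

$$g(w)+g(-y)\ge2G(S/2)>3G(S/3)=3g(x),$$

again a contradiction. This proves the normal forms.

Finally, let $N=3$. If one of $\pm ae_1+e_2$ has $k\ge2$, then its reflection also preserves the arrangement. The lines are then equally spaced, so $a^2=1/3$. Otherwise both have $c=2$, and the first relation in (1) at $ae_1+e_2$ gives the stated value of $c_{e_1}$. ∎

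## Appendix. Smooth coefficients suffice

Let $n=2$. Suppose that $P$ has smooth coefficients on a connected open set disjoint from the lines, commutes with $L$, and has a constant principal symbol of degree $m\geq1$. We show that $P$ can be replaced by a commuting operator with the same principal symbol that is rational and homogeneous of degree $-m$.

Put $D=\xi_1\partial_1+\xi_2\partial_2$. For $F=\sum_{j=0}^df_j(x)\xi_1^j\xi_2^{d-j}$, the coefficients of $DF$ are $g_j=\partial_1f_{j-1}+\partial_2f_j$, where $f_{-1}=f_{d+1}=0$. Induction from either end expresses $\partial_2^{j+1}f_j$ and $\partial_1^{d-j+1}f_j$ through derivatives of the $g$'s. Hence:

$(*)$ Every $x$-derivative of order $d+1$ of a coefficient of $F$ is a constant linear combination of derivatives of the coefficients of $DF$.

The principal symbol $F$ of a commuting operator of order $d$ satisfies $DF=0$. By $(*)$, it is a polynomial in $x$ of degree at most $d$. So the commuting operators of order less than $m$ form a finite-dimensional space $Z$. Since $[E,L]=-2L$, the map $\operatorname{ad}E$ preserves $Z$, and its eigenvalues there are greater than $-m$. Thus $\operatorname{ad}E+m$ is invertible on $Z$. As $[E,P]+mP\in Z$, we can subtract an element of $Z$ from $P$ to obtain $[E,P]=-mP$.

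Let $F_k$ be the part of the full symbol of $P$ of degree $m-k$ in $\xi$. It is now homogeneous of degree $-k$ in $x$, and $F_0$ is constant. The equation $[L,P]=0$ expresses $DF_k$ polynomially through $u,F_0,\dots,F_{k-1}$ and their derivatives. By induction and $(*)$, all sufficiently high $x$-derivatives of $F_k$ are rational. By Euler's identity, a homogeneous function of negative degree with rational first derivatives is itself rational. Applying this repeatedly shows that $F_k$ is rational. ∎
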